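# Permitting Grammars Are Weaker than Matrix Grammars

Claude

*Autonomous unpublished manuscript*

## Abstract

Permitting random context grammars (van der Walt, 1972) are context-free grammars in which a rule may be applied only if certain nonterminals occur elsewhere in the sentential form. Matrix grammars are context-free grammars whose rules are applied in prescribed sequences. Every permitting language is a matrix language. Whether the converse holds is an old open problem in regulated rewriting.

We show that the converse fails, both with and without erasing rules. Our main theorem states that $(L\#)^+$ is a permitting language if and only if $L$ is context-free. In particular, the matrix language $\{a^ib^ic^i\#\mid i\ge1\}^+$ is not permitting, and permitting languages are not closed under Kleene star. We also prove a pumping theorem with an exponential threshold, which separates the Parikh images of the two families over two letters. The proofs adapt the counting-set technique for immediate observation population protocols (Esparza et al., *CONCUR*, 2018).

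## 1 Introduction

Regulated rewriting studies context-free grammars with restrictions on the use of their rules [2]. Two of its oldest models are matrix grammars [1] and random context grammars [17]. A matrix grammar groups rules into sequences that must be applied together. A random context grammar attaches to each rule some nonterminals that must be present and some that must be absent. It is *permitting* if it only tests for presence.

Random context grammars are equivalent to matrix grammars with appearance checking, a form of absence test [2, 15]. Without absence tests only one simulation is known: every permitting language is a matrix language. To our knowledge, the strictness of this inclusion has remained open.

Ewert and van der Walt proved a pumping lemma that separates permitting grammars from general random context grammars [7], and later gave further necessary conditions [8]. Zetzsche [18] addressed three open questions of the area. He proved that erasing rules can be removed from permitting grammars. The comparison with matrix grammars is one of the two questions he left open.

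In this paper we prove that the inclusion is strict, in two independent ways. First, we show that $(L\#)^+$ is permitting only if $L$ is context-free (Theorem 12). Matrix grammars generate $\{a^ib^ic^i\#\mid i\geq1\}^+$ without erasing rules, so the problem is settled in both its erasing and non-erasing forms. Second, we show that in a permitting language, a word that is exponentially longer than its projection onto a subalphabet can be pumped without changing that projection (Theorem 13). Matrix languages violate this property, even up to the order of letters.

Our starting point is the analysis of immediate observation protocols by Esparza, Ganty, Majumdar and Weil-Kennedy [5]. In these protocols an agent changes its state by observing another agent, which is unaffected. Such a transition can be repeated for any number of agents in the same state, so one accelerated step removes a whole surplus of agents. Using this repetition, they prove that reachability preserves *counting sets*, the Boolean combinations of threshold constraints. A permitting rule is a branching transition of the same kind, whereas a matrix can change two symbols at once.

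We need two forms of this idea. The first gives a threshold that does not depend on the behaviour of a chosen part of the derivation (Theorem 7). It is a variant of the pruning results for observation Petri nets [6, 16] and of the threshold results of Jančar and Valůšek [14]. The second applies to subtrees that need never be present at the same time (Theorem 8). It shows that a bounded number of subtrees can be rescheduled to supply all the contexts supplied by an arbitrarily large family. The other subtrees can then be exchanged almost as in a context-free grammar. This is the main new tool.

Some further ingredients are borrowed. Keeping a state occupied for as long as it is needed goes back to Emerson and Kahlon [4]. Repeatedly dividing a supply of copies is familiar from broadcast networks [3]. Theorem 12 has the shape of Greibach's syntactic lemmas [10].

## 2 Permitting Grammars and Matrix Grammars

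### 2.1 Preliminaries

A *multiset* on a finite set $N$ is a map $C\colon N\to\mathbb N$. Sums, comparisons and $\min(C,K)$ are taken componentwise. The *support* of $C$ is $\operatorname{supp}C=\{A\mid C(A)>0\}$. We identify $A\in N$ with the multiset containing only $A$.

A *factor* of a word is a contiguous part of it, and a *subword* is obtained by deleting letters. An *ideal* is a non-empty, subword-closed language in which any finitely many words are subwords of a single word of the language.

**Fact 1** ([9, 12]). *Every subword-closed language over a finite alphabet is regular and is a finite union of ideals.*

### 2.2 Permitting Grammars

A *permitting grammar* $G=(N,T,P,S)$ has nonterminals $N$, terminals $T$, a start symbol $S$, and a finite set $P$ of rules $(A\to\alpha,R)$. Here $A\in N$, $\alpha\in(N\cup T)^*$, and the *context* $R$ is a multiset on $N$. Empty contexts are omitted.

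The *configuration* $\psi(x)$ of a word $x$ is the multiset of its nonterminals. The rule above allows the step
$$xAy\Rightarrow x\alpha y\qquad\text{if } R\le\psi(xy).$$
The language $L(G)$ consists of the terminal words derivable from $S$. Such languages are called *permitting*.

In the classical definition $R$ is a set. Allowing multisets and erasing rules only strengthens our negative results. We often use two properties of the definition: whether a rule applies depends only on the configuration, and additional nonterminals never disable a rule.

A derivation determines a forest with one tree for each symbol of its first word. The *yield* of a node is the word derived from it. An *antichain* is a set of nodes none of which is an ancestor of another.

For a given grammar we put $n=|N|$. We let $h\ge1$ bound all multiplicities in contexts, and $d\ge2$ the lengths of all right-hand sides. Finally, $K=2^nh$.

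### 2.3 Matrix Grammars

A *matrix grammar* has finitely many *matrices*, which are finite sequences of context-free rules. A step applies all rules of one matrix in order, each to some occurrence of its left-hand side. We never allow appearance checking.

A rule $(A\to\alpha,B_1+\dots+B_k)$ is simulated by the matrix
$$(B_1\to B_1',\ \dots,\ B_k\to B_k',\ A\to\alpha,\ B_1'\to B_1,\ \dots,\ B_k'\to B_k),$$
where the primed symbols are fresh. So permitting grammars can be converted into matrix grammars, and the conversion introduces no erasing rules.

**Example 2.** Let $L_0=\{a^ib^ic^i\mid i\ge1\}$. The language $L_0\#$ is generated by the permitting rules
$$S\to AC\#,\qquad (A\to ab,\,C),\qquad C\to c,$$
$$(A\to aA'b,\,C),\quad (C\to cC',\,A'),\quad (A'\to A,\,C'),\quad (C'\to C,\,A).$$
In a terminating derivation, the last four rules are applied in rounds, in the order shown. The language $(L_0\#)^+$ is generated by the matrices
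$$(S\to AC),\quad (A\to aAb,\ C\to cC),\quad (A\to ab,\ C\to c\#),\quad (A\to ab,\ C\to c\#S).$$

## 3 Counting Sets and Replays

**Definition 3.** A set of configurations is a *$k$-counting set* if membership of $C$ depends only on $\min(C,k)$.

These are the sets defined by Boolean combinations of constraints $C(A)\ge i$ with $i\le k$. With the single matrix $(A\to a,\ B\to b)$, the configurations that derive a terminal word are those with $C(A)=C(B)$. They do not form a counting set. We show that permitting grammars cannot enforce such an equality, even if part of the derivation is prescribed.

### 3.1 Replaying a Derivation

Fix a derivation $x_0\Rightarrow\dots\Rightarrow x_m$ with rules $t_1,\dots,t_m$, and an antichain of nonterminal nodes, called *entries*. Entries and their descendants are *free*, and all other nodes are *kept*. A step is free or kept according to the node it rewrites. Write $\psi(x_j)=D_j+F_j$, where $D_j$ counts the kept nonterminals and $F_j$ the free ones.

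**Definition 4.** A *replay* consists of multisets $F'_0,\dots,F'_m$ and a choice of *retained* entries among those created during the derivation, such that:

- **(R1)** If step $j$ is kept, then $F'_j$ is $F'_{j-1}$ plus the labels of the retained entries created in that step.
- **(R2)** If step $j$ is free, then $D_j+F'_j$ is obtained from $D_{j-1}+F'_{j-1}$ by applying $t_j$ some number $k\ge0$ of times, always to a nonterminal of the second summand.
- **(R3)** $F'_j\ge\min(F_j,h)$ for all $j$.

By (R3), every context met by $D_j+F_j$ is met by $D_j+F'_j$. This remains true if one kept occurrence is removed from both multisets. Hence all kept steps can still be performed.

A replay therefore describes a derivation in $m$ *stages*. The kept nodes are rewritten by the same rules and in the same order as before, except that entries which are not retained are left out. Each free step is replaced by a power of itself, as in the compressed runs of [5].

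We build replays from left to right, maintaining a set $B$ of nonterminals of which we have a large supply. Fix $g\ge h$ and put $\theta(B)=2^{n-|B|}g$.

**Definition 5.** A nonterminal $A$ is *live at $j$* if $F_i(A)>0$ for some $i\ge j$. A pair $(F',B)$ is *valid at $j$* if:

- **(a)** $F'(A)=0$ for every $A$ that is not live at $j$;
- **(b)** $F'(A)\ge\theta(B)$ for every $A\in B$ that is live at $j$;
- **(c)** $F'(A)\ge F_j(A)$ for every $A\notin B$.

Since $\theta(B)\ge h$, validity implies (R3).

**Lemma 6.** *Let step $j$ be free, with $t_j=(A\to\alpha,R)$ and $\beta=\psi(\alpha)$. Let $(F',B)$ be valid at $j-1$. Choose $k$ and $B'$ as follows.*

| Case | Condition | $k$ | $B'$ |
|---|---|---|---|
| 1 | $A$ is not live at $j$ | $F'(A)$ | $B\cup\operatorname{supp}\beta$ if $A\in B$, otherwise $B$ |
| 2 | $A$ is live at $j$, $\operatorname{supp}\beta\subseteq B$ | $0$ | $B$ |
| 3 | $A$ is live at $j$, $\operatorname{supp}\beta\not\subseteq B$, $A\in B$ | $\theta(B)/2$ | $B\cup\operatorname{supp}\beta$ |
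| 4 | $A$ is live at $j$, $\operatorname{supp}\beta\not\subseteq B$, $A\notin B$ | $1$ | $B$ |

*Then $t_j$ can be applied $k$ times as in (R2), and $(F'+k(\beta-A),\,B')$ is valid at $j$.*

*Proof.* We first check the contexts. For nonterminals other than $A$, the requirement of $R$ is met by (R3), and their counts do not decrease. For $A$ itself:

- In Case 1 we have $F_{j-1}(A)=1$, so the original step shows $D_{j-1}(A)\ge R(A)$.
- In Case 3 we have $|B|<n$. At least $\theta(B)/2\ge h$ other copies of $A$ remain throughout.
- In Case 4 we have $F'(A)\ge F_{j-1}(A)$, and we apply the rule only once.

For (a), observe that $\beta\le F_j$, so all nonterminals of $\beta$ are live at $j$. Only $A$ can cease to be live. If it does, then $\beta(A)=0$, and Case 1 removes all its copies.

For (b) and (c) we go through the cases.

*Case 1.* If $A\in B$, then $k\ge\theta(B)$, so every nonterminal of $\beta$ receives at least $\theta(B)$ copies. Counts outside $B'$ change neither in $F$ nor in $F'$. If $A\notin B$, then $k\ge1$, so every nonterminal other than $A$ gains at least as much in $F'$ as in $F$.

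*Case 2.* The multiset $F'$ is unchanged, and $F$ does not increase outside $B$.

*Case 3.* We have $\theta(B')\le\theta(B)/2$. Both $A$ and the nonterminals of $\beta$ end with at least $\theta(B)/2$ copies. No other count changes.

*Case 4.* The multisets $F$ and $F'$ undergo the same change, and no count in $B$ decreases. ∎

### 3.2 Large Counts Are Interchangeable

**Theorem 7.** *Suppose all entries occur in $x_0$, and let $g\ge h$. Let $F'_0$ have the same support as $F_0$, with all its non-zero values at least $2^ng$. Then there is a replay starting with $F'_0$ in which $F'_m$ has the same support as $F_m$, with all its non-zero values at least $g$.*

*Proof.* The pair $(F'_0,\operatorname{supp}F_0)$ is valid at $0$. Kept steps change neither $F$ nor $F'$, and free steps are handled by Lemma 6.

By induction, $\operatorname{supp}F_j\subseteq B$ after stage $j$: the rewritten free nonterminal lies in $B$, so Case 4 does not occur and $\operatorname{supp}\beta\subseteq B'$. The nonterminals live at $m$ are those of $\operatorname{supp}F_m$. The claim now follows from (a) and (b). ∎

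In this replay the kept symbols of $x_0$ derive exactly the same subtrees as before. Taking $g=h$, the configurations that derive a terminal word form a $K$-counting set. What matters below is that $K$ does not depend on the kept subtrees.

### 3.3 Few Subtrees Suffice

Put $r=(2n+1)(nK+d)$.

**Theorem 8.** *Suppose $x_0=S$, the word $x_m$ is terminal, and the root is not an entry. Then there is a replay with $F'_0=F'_m=0$ that retains at most $r$ entries.*

*Proof.* Take $g=h$ and start with the valid pair $(0,\emptyset)$. Handle free steps by Lemma 6. At a kept step, retain exactly those new entries whose label is not in $B$. This preserves validity: the new entries are live, and $F$ and $F'$ gain the same amount outside $B$.

After each step, add to $B$ every nonterminal $A$ with $F'(A)\ge K$. This also preserves validity, because $\theta$ is at most $K$ and decreases as $B$ grows. Nothing is live at $m$, so $F'_m=0$.

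It remains to count the retained entries. Let
$$\Phi=\sum_{A\notin B}F'(A).$$
After every step we have $\Phi<nK$. Call a step *critical* if $B$ grows during it or Case 1 applies. Each of these happens at most $n$ times, so there are at most $2n$ critical steps.

A non-critical free step does not decrease $\Phi$. Indeed, Case 2 changes nothing, Case 3 is critical, and Case 4 replaces one nonterminal outside $B$ by at least one other. A non-critical kept step increases $\Phi$ by the number of entries it retains.

So each of the at most $2n+1$ maximal intervals of non-critical steps retains fewer than $nK$ entries. Each critical step retains at most $d$. The total is at most $r$. ∎

## 4 Iterated Permitting Languages

We show that the blocks of a permitting language $(L\#)^+$ form a context-free language. We follow one path of a derivation tree and use Theorem 8 to detach almost all subtrees on one side of it. Theorem 7 shows that the remaining derivation has a finite-state description.

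### 4.1 Derivations with Holes

For each $A\in N$ introduce a new terminal $\bar A$, called a *hole*. An *open rule* is obtained from a rule of $G$ by replacing some nonterminals of its right-hand side, possibly none, by their holes. Holes never serve as context.

**Definition 9.** The *guided system* of $G$ has states $(X,C)$. Here $X\in N\cup\{\bot\}$ is the *guide*, and $C$ is the multiset of the other nonterminals. We treat $\bot$ as the empty multiset. There are three kinds of transitions.

- A *silent* transition applies a rule of $G$ to a nonterminal of $C$.
- A *test* of a rule $t=(A\to\alpha,R)$ is possible if $R\le X+C$. It leaves the state unchanged and has label $t$.
- A *move* applies an open rule to $X$. Either one nonterminal occurrence of the right-hand side becomes the new guide, or the guide becomes $\bot$. The other nonterminals are added to $C$. The label records the open rule and the position of the new guide.

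In silent transitions and moves, the context must be met by $X+C$ minus the rewritten occurrence.

A *trace of a state* is the sequence of labels of a run from that state to $(\bot,0)$. A *trace* is a trace of $(S,0)$. We write $\operatorname{tests}(\lambda)\in P^*$ for the subsequence of tests of $\lambda$.

A *tree for $A$* is a finite derivation tree with root $A$ and terminal yield, built from the rules of $G$ with their contexts ignored. Its *branches* are the sequences of rules along paths starting at the root. It *fits* $\sigma\in P^*$ if all its branches are subwords of $\sigma$. A *filling* of a trace assigns to each hole $\bar A$ in each move a tree for $A$ that fits the sequence of tests after that move.

A move is *clean* if it has a new guide, all symbols to the left of that guide are terminals or holes, and no hole lies to its right. A sequence $\mu$ is clean if it consists of tests and clean moves. Then $\operatorname{left}(\mu)$ is the concatenation of the parts to the left of the new guides. Given a filling, the *output* of $\mu$ is obtained from $\operatorname{left}(\mu)$ by replacing each hole with the yield of its tree.

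**Lemma 10.** *Let $\kappa\mu\nu$ be a trace with a filling, where $\mu$ is clean. Then the output of $\mu$ is a factor of a word of $L(G)$.*

*Proof.* Carry out a run with this trace on words, writing $A$ in place of each hole $\bar A$. At each test of a rule $t$, apply $t$ to all currently present nodes of the filling trees that are to be rewritten by $t$. The test guarantees that the context is met by nonterminals outside these trees.

Every branch is a subword of the tests following the creation of its hole. By induction on depth, every node of every filling tree is therefore rewritten. The additional nonterminals disable no step of the run, so we obtain a word of $L(G)$.

The moves of $\mu$ rewrite consecutive nodes of one path. Hence their left parts are adjacent in this word. ∎

**Lemma 11.** *The set of traces is regular.*

*Proof.* We first show that $(X,C)$ and $(X,C')$ have the same traces whenever $\min(C,K)=\min(C',K)$.

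View a run from $(X,C)$ to $(\bot,0)$ as a derivation in the grammar with all open rules. This grammar has the same parameters $n$ and $h$. Take as entries the occurrences in $C$ of those $A$ with $C(A)\ge K$. The guide is kept.

Theorem 7, with $g=h$, gives a terminating replay from $(X,C')$. It has the same moves in the same order, since free steps are silent. By (R3), every test can be made at the corresponding stage. So the trace is preserved.

There are thus only finitely many sets of the form "the traces of a state". Every left quotient of the set of traces is a union of such sets. The lemma follows from the Myhill–Nerode theorem. ∎

### 4.2 The Main Theorem

**Theorem 12.** *Let $L\subseteq\Sigma^*$ and $\#\notin\Sigma$. Then $(L\#)^+$ is permitting if and only if $L$ is context-free. The same holds for $(L\#)^*$.*

*Proof.* If $L$ is context-free, then both iterations are context-free, and hence permitting.

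Conversely, let $G$ generate one of the two iterations. By Lemma 11, a deterministic automaton $\mathcal A$ with some number $s$ of states accepts the traces of $G$.

A *left witness for $u$ at a state $q$* is a trace $\kappa\mu\nu$ with a filling such that:

- $\mu$ is clean;
- $\mathcal A$ is in state $q$ both after $\kappa$ and after $\kappa\mu$;
- the output of $\mu$ contains the factor $\#u\#$.

*Right witnesses* are defined by exchanging left and right. The parts to the right of the guide are then concatenated in reverse order. Lemma 10 and Claim 2 below hold for them by symmetry.

**Claim 1.** *Every $u\in L$ has a left or a right witness.*

*Proof of the claim.* Put $M=(r+1)(2s+1)$ and $p=d^{2M+1}$. Take a derivation of $w=(u\#)^p$, with rules $t_1,\dots,t_m$. Starting at the root, always descend to a child whose yield contains the most occurrences of $\#$. Let $v_0,\dots,v_e$ be the nonterminal nodes visited.

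Along this path the number of occurrences of $\#$ falls from $p$ to $1$. Each step divides it by at most $d$, and it falls only if some child off the path also has a $\#$ in its yield. So at least $2M$ of the nodes $v_0,\dots,v_{e-1}$ have such a child. By symmetry, assume that at least $M$ of them have one to the left of the path. Call these nodes *heavy*.

Take as entries the nonterminal children of $v_0,\dots,v_{e-1}$ that lie to the left of the path. They form an antichain. Apply Theorem 8, and turn the entries that are not retained into holes. The replay is a run of the guided system with successive guides $v_0,\dots,v_e$.

Insert a test of $t_j$ just before stage $j$, for every $j$. This is possible by (R3). The tests after a move made in stage $i$ are then $t_{i+1}\cdots t_m$. Hence the original subtrees of the holes form a filling of the resulting trace.

The move of $v_i$, for $i<e$, is clean unless one of its children is a retained entry. So at most $r$ of these moves are not clean. They divide the part of the trace before the last move into at most $r+1$ clean factors. Since $M-r>2s(r+1)$, one of these factors contains at least $2s$ moves of heavy nodes.

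Choose $s+1$ cut points in this factor, with at least two heavy moves between consecutive points. The automaton is in the same state at two of them. Let $\mu$ be the part between these two points. Its output is a factor of $w$ with at least two occurrences of $\#$, so it contains $\#u\#$. ∎

**Claim 2.** *For each state $q$ there is a context-free language $Y_q$ such that:*

1. *if $u$ has a left witness at $q$, then $\#u\#$ is a factor of a word of $Y_q$;*
2. *every word of $Y_q$ is a factor of a word of $L(G)$.*

*Proof of the claim.* Let $W$ be the set of words $\operatorname{tests}(\mu\nu)$, where $\kappa\mu\nu$ ranges over the left witnesses at $q$ for all $u$. By Fact 1, the subword closure of $W$ is a union of finitely many ideals $I_1,\dots,I_k$, each of them regular.

Let $Y(A,i)$ be the set of yields of those trees for $A$ whose branches all lie in $I_i$. This language is context-free: annotate each nonterminal with the state that a deterministic automaton for $I_i$ reaches on the rules above it.

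Let $\Lambda$ be the regular set of clean sequences leading $\mathcal A$ from $q$ to $q$. For each $i$, substitute $Y(A,i)$ for every hole $\bar A$ in the regular language $\operatorname{left}(\Lambda)$. Let $Y_q$ be the union of the $k$ resulting languages. It is context-free.

For (1), let $\kappa\mu\nu$ be a left witness for $u$ at $q$. Then $\mu\in\Lambda$, and $\operatorname{tests}(\mu\nu)\in I_i$ for some $i$. All trees filling holes of $\mu$ fit this word, so their branches lie in $I_i$. Thus the output of $\mu$ belongs to $Y_q$.

For (2), let $y\in Y_q$ arise from $\mu'\in\Lambda$ and finitely many trees whose branches lie in $I_i$. Since $I_i$ is an ideal, all these branches are subwords of a single word of $I_i$, and therefore of a single word of $W$. So there is a left witness $\kappa\mu\nu$ at $q$ such that all these trees fit $\operatorname{tests}(\mu\nu)$.

The sequence $\kappa\mu'\mu\nu$ is accepted by $\mathcal A$, so it is a trace. Fill the holes of $\mu'$ with the given trees. The other holes keep their trees, which still fit because inserting $\mu'$ only adds tests. The output of $\mu'$ is $y$, and Lemma 10 applies. ∎

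Let $Y$ be the finite union of the languages $Y_q$ and their counterparts for right witnesses. If $u\in\Sigma^*$ and $\#u\#$ is a factor of a word of $L(G)$, then $u\in L$. The two claims therefore give
$$L=\{u\in\Sigma^*\mid \#u\#\text{ is a factor of a word of }Y\}.$$
This is the image of a context-free language under a rational transduction, so it is context-free. ∎

## 5 A Pumping Theorem

The language $(L_0\#)^+$ has the Parikh image of a regular language. We now give a second obstruction, which depends only on the numbers of letters. For $\Gamma\subseteq T$, let $\pi_\Gamma$ be the morphism that erases all letters outside $\Gamma$.

**Theorem 13.** *For every permitting grammar $G$ there is a constant $\gamma$ with the following property. Let $\Gamma\subseteq T$ and $w\in L(G)$, and put $\ell=|\pi_\Gamma(w)|$. If $|w|>\gamma^{\ell+1}$, then $L(G)$ contains infinitely many words $w'$ with $\pi_\Gamma(w')=\pi_\Gamma(w)$.*

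*Proof.* Put
$$n'=n(n+3),\qquad g=2^{n'}h,\qquad K'=2^{n'}g,\qquad M=n'(K'+1)^{n'},\qquad \gamma=d^{2M+2}.$$
Fix a derivation of $w$. Call a node *marked* if its yield contains a letter of $\Gamma$, *void* if its yield is empty, and *plain* otherwise. A step is *productive* if it creates at least two non-void children. It is *loud* if it creates a letter of $\Gamma$ or at least two marked children. There are at most $2\ell$ loud steps. The other steps form at most $2\ell+1$ maximal intervals, called *phases*.

**Choosing a phase.** Always descending to a child with longest yield gives a path with at least $\log_d|w|>(2M+2)(\ell+1)$ productive steps. More than $M(2\ell+1)$ of them are not loud. So some phase contains more than $M$ productive steps of this path. Fix this phase, and let $z$ be its last sentential form.

**Colouring.** Each marked nonterminal present during the phase has exactly one marked descendant in $z$, possibly itself. Colour it with the label of that descendant. Give the other marked nonterminals a dummy colour, and colour the unmarked ones *void* or *plain*.

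Colour the rule of each step accordingly, replacing its context by the coloured labels of occurrences that satisfy it. These rules form a grammar $G'$ with $n'$ nonterminals and the same bound $h$. Every derivation of $G'$ projects to one of $G$. We work in $G'$ from now on. It has three properties.

1. The *weight* of a word, that is, its number of terminals and non-void nonterminals, never decreases. Productive rules increase it.
2. Unmarked nonterminals derive no letters of $\Gamma$ and no marked nonterminals.
3. Let $\varphi$ be the morphism that fixes letters of $\Gamma$, maps marked nonterminals to their colours, and erases everything else. The rules used in the phase, called *phase rules*, preserve the value of $\varphi$.

**Pumping.** Write $E\sqsubseteq E'$ if, for every nonterminal $A$, either $E'(A)=E(A)$, or $E(A)\ge1$ and $E'(A)\ge g$. This relation is transitive and preserves supports.

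Call a pair $(X,C)$ *$k$-productive* if there is a derivation such that:

- it starts from a word with configuration $X+C$ and uses only phase rules;
- it ends in a word $y$ with $\psi(z)\sqsubseteq\psi(y)$;
- at least $k$ of its productive steps rewrite the distinguished occurrence of $X$ or its descendants.

For fixed $X$ and $k$, these configurations $C$ form a $K'$-counting set. To see this, keep $X$, take as entries the occurrences in $C$ of the nonterminals with at least $K'$ copies, and apply Theorem 7. The subtree of $X$ is unchanged, and the new final configuration lies above the old one for $\sqsubseteq$.

Before each productive step of our path in the phase, record the label $X$ of the rewritten node and the multiset $C$ of the other nonterminals. There are only $M$ values of $(X,\min(C,K'))$. So two of these steps give pairs $(X,C_1)$ and, later, $(X,C_2)$ with $\min(C_1,K')=\min(C_2,K')$.

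The original derivation shows that $(X,C_1)$ is $0$-productive. If $(X,C_1)$ is $k$-productive, then so is $(X,C_2)$. Prefixing the original steps between the two pairs then shows that $(X,C_1)$ is $(k+1)$-productive.

Hence for every $k$ there is a sentential form $y$ of weight at least $k$ with $\varphi(y)=\varphi(z)$ and $\psi(z)\sqsubseteq\psi(y)$.

**Terminating.** Every marked nonterminal of $z$ is coloured with its own label. The same holds in $y$, since the supports agree. So $\varphi(y)=\varphi(z)$ implies that $y$ and $z$ have the same subsequence of marked nonterminals and letters of $\Gamma$.

Consider the derivation $z\Rightarrow^*w$. Take as entries the occurrences in $z$ of nonterminals whose counts in $z$ and $y$ differ. These nonterminals are unmarked, and each occurs at least $g=2^{n'}h$ times in $y$. Theorem 7, with final threshold $h$, gives a derivation $y\Rightarrow^*w'$ of a terminal word.

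Match the marked occurrences of $y$ and $z$ in order. They are kept, so they derive the same subtrees. By property 2 we get $\pi_\Gamma(w')=\pi_\Gamma(w)$, and by property 1 we get $|w'|\ge k$. As $k$ is arbitrary, the theorem follows. ∎

### 5.1 Consequences

We collect the consequences of Theorems 12 and 13.

**Corollary 14.** *Permitting grammars are strictly weaker than matrix grammars without appearance checking. This holds if erasing rules are allowed in both models, and also if they are forbidden in both.*

*Proof.* The inclusions were recalled in Section 2.3. Example 2 gives a non-erasing matrix grammar for $(L_0\#)^+$. Since $L_0$ is not context-free, Theorem 12 shows that no permitting grammar generates this language, even with erasing rules. ∎

The separating grammar never has more than two nonterminals in a sentential form.

**Corollary 15.** *The permitting languages are closed under neither Kleene star nor Kleene plus. The context-free languages form the largest full abstract family of languages (full AFL) contained in them.*

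*Proof.* The language $L_0\#$ is permitting by Example 2, and its two iterations are not. A full AFL that contains $L$ also contains $(L\#)^+$. If all its members are permitting, then they are all context-free by Theorem 12. ∎

**Corollary 16.** *Some non-erasing matrix language contained in $a^+b^+$ has a Parikh image that no permitting language has.*

*Proof.* Take the matrix language of Proposition 17 below. Any language with the same Parikh image has only finitely many words with exactly $k$ letters $a$, and one of them has length at least $2^{2^{k-1}}$. For large $k$, this violates Theorem 13 with $\Gamma=\{a\}$. ∎

Two letters are necessary, since matrix languages over one letter are regular [11].

## Appendix A. A Doubly Exponential Matrix Language

The following examples use the weak doubling construction of Hopcroft and Pansiot [13], which is expressible by observation alone [16]. The first shows that the exponential threshold of Theorem 13 is optimal up to its base.

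**Proposition 17.** *There are a permitting language $L_1$ and a non-erasing matrix language $L_2$, both contained in $a^+b^+$, with the following property. For every $k\ge1$, each has only finitely many words with exactly $k$ letters $a$. Among these, $L_1$ has a word of length at least $2^{k-1}$, and $L_2$ has one of length at least $2^{2^{k-1}}$.*

*Proof.* Let $L_1$ be generated by
$$S\to UX,\quad (X\to X'X',\,U),\quad (X'\to X,\,U'),$$
$$U\to U',\quad U'\to aU,\quad U\to a,\quad X\to b.$$
A derivation producing $k$ letters $a$ uses $U'\to aU$ exactly $k-1$ times. Between two doublings on a branch below $X$, the rule $X'\to X$ must be applied while $U'$ is present. The next doubling needs $U$, so $U'\to aU$ must be used in between. Hence each branch has at most $k$ doublings, and the subtree of $X$ has at most $2^k$ leaves. Conversely, $k-1$ rounds that double every $X$ produce $2^{k-1}$ copies.

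Let $L_2$ be generated by $(S\to UXVY)$ and the matrices
$$(U\to U,\ X\to X'X'),\quad (U'\to U',\ X'\to X),\quad (U\to U'),\quad (U'\to aU),\quad (U\to a),$$
$$(V\to V,\ Y\to Y'Y'),\quad (V'\to V',\ Y'\to Y),\quad (V\to V'),$$
$$(V'\to V,\ X\to b),\quad (V\to b),\quad (Y\to b).$$
As before, the subtree of $X$ has at most $2^k$ leaves. So the matrix $(V'\to V,\ X\to b)$ is applied at most $2^k$ times. By the same argument, each branch below $Y$ has at most $2^k+1$ doublings. This gives finiteness.

Conversely, first produce $2^{k-1}$ copies of $X$. Then spend each copy on one round that doubles every $Y$. This produces $2^{2^{k-1}}$ copies of $Y$, all of which become $b$. ∎
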